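# Gluon condensate, modified gravity, and the memory of initial conditions

Claude

*Autonomous unpublished manuscript*

## Abstract

A gluon condensate $q$ that induces a term $|R|^{1/2}|q|^{3/4}$ in the gravitational action is known to give an accelerating universe. The quantitative predictions rest on a numerical extrapolation in the hierarchy parameter $Z$, whose physical value is about $10^{-38}$. Here, the extrapolation is replaced by a proof. The limit $Z\to0$ exists, does not depend on the starting value of the Brans–Dicke scalar, and is approached at the exact rate $Z^{3/16}$. This follows from a closed asymptotic formula for the late-time imprint of large initial displacements of the scalar. The formula also holds, with the same exponent and coefficient, for $R-\alpha R^n$ gravity with $0<n<2/3$ (with $0<n<1$ if there is no radiation). Its derivation uses an exact monotonic quantity of the cosmological equations. In addition, an explicit basin of attraction is found for the de-Sitter solution. With at most one exceptional solution, the equation-of-state parameter $\overline w_X$ does not approach $-1$ from above but crosses this value infinitely often.

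## I. INTRODUCTION

Klinkhamer [1] has studied a flat Friedmann–Robertson–Walker (FRW) universe in which the QCD gluon condensate modifies gravity. The model is started just after the QCD crossover, with the Brans–Dicke scalar far from equilibrium. Numerical solutions for $10^{-16}\le Z\le10^{-1}$, where $Z\sim16\pi(E_{\rm QCD}/E_{\rm Planck})^2$, suggested that the present-day observables have limits as $Z\to0$. A later article [2] avoided this limit by freezing the condensate, dropping the radiation, and starting the scalar on a particular approximate solution. Neither article determines how much of the initial state survives in the physical limit.

The difficulty is that the scalar bounces off a steep potential wall, with the number of bounces diverging as $Z\to0$. Starobinsky [3] has given the WKB solution for small oscillations in $f(R)$ models. Appleby, Battye, and Starobinsky [4] have studied the nonlinear oscillations by approximate and numerical methods. Brax et al. [5] have described the chameleon attractor and estimated how it is approached. For $R-\alpha R^n$ gravity, the fixed points are known [6], but the recent phase-space analysis of Dey [7] is explicitly local and linear. Global results are available for the different theory $R+\alpha R^2$ [8]. To my knowledge, no controlled formula has been given that connects large initial displacements in these dark-energy models to the late universe. Such a formula is the main result of this article.

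Section II gives the equations and an exact monotonic quantity. Section III states and proves three results and then applies them to the boundary conditions of Ref. [1]. Section IV discusses their scope.

## II. MODIFIED-GRAVITY MODEL AND COSMOLOGICAL EQUATIONS

### A. Theory: Scalar potentials

The dimensionless variables of Ref. [1] are the Hubble parameter $h$, the Brans–Dicke scalar $s<1$, and the condensate $f=q/q_0$. The vacuum energy density is $\gamma(1-f)^2$ and the modified-gravity coupling is $\eta$. It is convenient to measure the densities of Ref. [1] in units of $\eta^2/2$ and its time in units of $\sqrt2/\eta$.

With $x\equiv1-s$, the algebraic field equation for the condensate is

$$
1-f=2\kappa\sqrt f/x,\qquad \kappa\equiv\frac{3\eta^2}{32\gamma}. \tag{2.1}
$$

Its solution $f(x)\in(0,1)$ increases with $x$. The sum of the vacuum energy density and the Brans–Dicke potential energy is $V=\Gamma(1-f)^2+f^{3/2}/(2x)$, where $\Gamma\equiv3/(16\kappa)$. Using (2.1),

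$$
V=\frac{\sqrt f\,(3+f)}{8x}=\frac{\Gamma}{3}(1-f)(3+f),\qquad
R\equiv-\frac{dV}{dx}=\frac{f^{3/2}}{2x^2}. \tag{2.2}
$$

This will be called the *condensate model*. Its wall at $x=0$ has the finite height $\Gamma$, and $V\le\Gamma/2$ implies $f\ge1/2$.

The *power-law models* are defined by

$$
V=\frac{x^{-p}}{2p},\qquad R=\frac{x^{-p-1}}{2},\qquad p>0. \tag{2.3}
$$

They have the gravitational Lagrangian $sR-V=R-\alpha R^n$, with $n=p/(p+1)$ and with $\alpha>0$ fixed by the choice of units. For these models, set $\kappa=0$. For the condensate model, set $p=1$, because (2.2) reduces to that case of (2.3) with relative corrections $O(\kappa/x)$.

### B. ODEs for a flat FRW universe

Normalize the scale factor $a$ so that the dust density $y$ and the total density $r$ of dust and radiation are

$$
y=a^{-3},\qquad r=(a+b)/a^4. \tag{2.4}
$$

Here, $b\ge0$ is the scale factor at matter–radiation equality. Take $h>0$ and define

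$$
E\equiv6h^2,\qquad W\equiv r+V,\qquad g\equiv1-W/E<1 .
$$

The generalized Friedmann equation of Ref. [1] is $6h(hs+\dot s)=W$, and the curvature equation is $6(\dot h+2h^2)=R$. With a prime for $d/dN$ and $N\equiv\ln a$, they become the ordinary differential equations (ODEs)

$$
x'=g-x,\qquad E'=2R-4E. \tag{2.5}
$$

Differentiation gives the scalar field equation, which will be used in two forms:

$$
\ddot s=-3h\dot s+\tfrac16(y+4V)-\tfrac13sR, \tag{2.6}
$$

$$
g'=(1-g)\,\frac{(2-g-x)R-y-4V}{W}. \tag{2.7}
$$

The observables of Ref. [1] are

$$
\Omega_M=\frac rE,\qquad \frac{a\ddot a}{\dot a^2}=\frac RE-1,\qquad
1+\overline w_X=-\frac{E'+3r}{3(E-r)}. \tag{2.8}
$$

### C. Exact monotonic quantity

Consider

$$
\mathcal M\equiv ax+a^4\left[\frac{(E-W)^2}{2E}+2V\right]. \tag{2.9}
$$

For an arbitrary potential $V(x)$, this quantity obeys

$$
\mathcal M'=a^4\,(2-g)\,(4V+xR). \tag{2.10}
$$

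Indeed, (2.5) gives $(a^4E)'=2a^4R$ and $(a^4W)'=a+a^4[4V-R(g-x)]$. The three terms of (2.9) then have the derivatives

$$
ag,\qquad -ag+a^4g\,(2R-4V-xR),\qquad a^4(8V-2gR+2xR),
$$

whose sum is (2.10). The dust and radiation source terms have canceled. Hence, $\mathcal M$ is constant where the potential is negligible, and it increases for both (2.2) and (2.3).

The increase can be bounded without following the individual bounces. Define

$$
\ell\equiv\frac3{p+1},\qquad \nu\equiv1+\ell,\qquad \lambda\equiv a^{\ell}. \tag{2.11}
$$

For (2.3), $x=\lambda$ is the point where $R$ takes its general-relativity value $y/2$.

Suppose that $\mathcal M\le B(a+b)$ throughout an interval starting at $a_i$, for a constant $B$. For the condensate model, suppose also that $V\le\Gamma/2$ there. Then

$$
0\le\mathcal M(a)-\mathcal M(a_i)\le C\left[a^\nu+\lambda\sqrt{(a+b)\,\mathcal M(a)}\right], \tag{2.12}
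$$

where $C$ depends only on $p$ and $B$.

To prove this, note that $(E-W)^2/E=Wg^2/(1-g)$. The hypothesis therefore gives $g^2/(1-g)\le2B$ and $V/r\le B/2$. It follows that $g$ is bounded and that $E/r$ is bounded above and away from zero. Writing $\lesssim$ for an inequality up to a constant factor,

$$
a^4|E-r|\le a^4\big(E|g|+V\big)\lesssim\sqrt{(a+b)\mathcal M}. \tag{2.13}
$$

Next, $V\lesssim xR$ for both potentials. Moreover, $xR\le\lambda R$ for $x\le\lambda$, and $xR\le\lambda y/2$ for $x\ge\lambda$. Thus,

$$
\mathcal M'\lesssim\lambda a^4(R+y/2)=a^\nu+\tfrac12\lambda\,\big[a^4(E-r)\big]' .
$$

Integrate the last term by parts and use (2.13), whose right-hand side increases with $a$. This gives (2.12).

### D. Oscillator variables

Fix a reference value $b_*\ge0$. Here and in Results 2 and 3 below, it is assumed that

$$
0<p<2,\qquad\text{or}\qquad p>0\ \text{ and }\ b=b_*=0. \tag{2.14}
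$$

Introduce

$$
m\equiv\frac a{a+b_*},\qquad \delta\equiv\sqrt{\lambda/m},\qquad
\xi\equiv x/\lambda,\qquad \psi\equiv\delta\,\xi' . \tag{2.15}
$$

A similar rescaling of the scalar appears in Ref. [4]. The parameter $\delta$ is of the order of the Hubble rate divided by the scalar mass. By (2.14), $\delta'/\delta=(\ell-1+m)/2$ has a positive lower bound. Consequently, $\delta\to0$ for $a\to0$, and $\int_{-\infty}^N\delta^k\,dN\lesssim\delta^k$ for $k>0$.

From $g=\lambda(\xi'+\nu\xi)=m\delta(\psi+\nu\delta\xi)$, one obtains

$$
\psi'=(\delta'/\delta-\nu-\ell)\,\psi-\nu\ell\,\delta\,\xi+g'/(m\delta).
$$

For $\kappa=0$ and $b=b_*$, Eq. (2.7) reads

$$
\frac{g'}m=(1-g)\,\frac{[1-(g+\lambda\xi)/2]\,\xi^{-p-1}-1-2\lambda\xi^{-p}/p}{1+m\lambda\xi^{-p}/(2p)} .
$$

Expanding with $\lambda=m\delta^2$ gives

$$
\xi'=\frac\psi\delta,\qquad
\psi'=-\frac{P_\xi}\delta-\frac32\,(\nu-mP_\xi)\,\psi+\delta\,Q+F, \tag{2.16}
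$$

where

$$
P(\xi)\equiv\xi-1+\frac{\xi^{-p}-1}p,\qquad P_\xi=1-\xi^{-p-1}.
$$

The remainder $Q(\xi,\psi,\delta,m)$ is smooth for $\xi>0$, $\delta\ge0$, and $0\le m\le1$. The term $F$ collects the corrections from $\kappa\ne0$ and $b\ne b_*$.

On a compact set of $(\xi,\psi)$, and for small $\delta$ and small $\mu\equiv\kappa/\lambda+|b-b_*|/a$, Eqs. (2.7) and (2.9) give

$$
|F|\lesssim\frac\mu\delta,\qquad
\frac{\mathcal M}{a^\nu}=\frac{\psi^2}2+P(\xi)+1+\frac1p+O(\delta+\mu). \tag{2.17}
$$

Conversely, under the hypotheses of (2.12) and for small $\delta$ and $\mu$, a bound on $\mathcal M/a^\nu$ confines $(\xi,\psi)$ to a compact set. The three terms of (2.9) control $\xi$, $\psi$, and $1/\xi$, respectively.

## III. MODEL UNIVERSE WITH RADIATION AND DUST

### A. Preliminaries and results

The late evolution is governed by the Einstein-frame energy density of the scalar and the dust,

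$$
\mathcal L\equiv\frac{3\dot s^2}{2s^3}+\frac{V+y}{s^2}. \tag{3.1}
$$

**Result 1.** *In a power-law model, every solution with $0<s<1$ at some time tends to the de-Sitter solution with $s=2/(2+p)$. In the condensate model with $\kappa\le1/15$, every solution with $0<s<1$ and $\mathcal L\le\Gamma$ at some time tends to the de-Sitter solution with $f>1/2$, and the other de-Sitter solution is a saddle. For given model parameters and $b$, all but at most one of these convergent solutions have*

$$
1+\overline w_X=C_0\,a^{-3/2}\cos(\omega N+\theta_0)+O(a^{-3}),\qquad C_0\ne0,\quad\omega>0. \tag{3.2}
$$

Call a solution *regular* if it emerges from standard cosmology, that is, if $s\to1$, $\dot s/h\to0$, and $\Omega_M\to1$ for $a\to0$.

**Result 2.** *A power-law model with $b=b_*$ has exactly one regular solution $(s_*,h_*)$.*

The proof also constructs a positive-definite quadratic form $\Sigma_a(\Delta s,\Delta h)$, which depends only on the regular solution. The product $a^3\Sigma_a$ is conserved by the linearized equations. The normalization is such that $\Sigma_a$ equals the area of its own level ellipse through the point $(\Delta s,\Delta h)$.

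Now take a sequence of solutions of either model, with $p$ and $b_*$ fixed. Each solution starts at some $a_i$, with $\mathcal M_i\equiv\mathcal M(a_i)$. Assume, for a fixed constant $B$,

$$
\mathcal M_i\to0,\qquad \frac{a_i^\nu}{\mathcal M_i}\to0,\qquad
\mathcal M_i\le B(a_i+b),\qquad \kappa+|b-b_*|\le B\mathcal M_i . \tag{3.3}
$$

For the condensate model, assume also $\mathcal M_i\le\Gamma a_i^4/2$, which will keep the scalar below the top of the wall. The second condition in (3.3) places the initial state deep in the nonlinear regime. Initial values of $1-s$ and $\dot s/h$ of order unity are allowed.

**Result 3.** *At every fixed $a>0$,*

$$
\boxed{\;\Sigma_a\big(s-s_*,\,h-h_*\big)=\frac{2}{3\sqrt3}\;\frac{\mathcal M_i^{3/2}}{a^3}\;\big[1+o(1)\big].\;} \tag{3.4}
$$

*In particular, the distance from the regular solution is of exact order $\mathcal M_i^{3/4}$.*

The initial state enters (3.4) only through the explicit number (2.9). Neither the exponent nor the coefficient depends on $p$.

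### B. Late-time behavior

Convergence follows from the familiar Einstein-frame energy argument (cf. Ref. [9]). Equation (2.6) gives

$$
\dot{\mathcal L}=-3\left(h+\frac{\dot s}{2s}\right)\left(\frac{3\dot s^2}{s^3}+\frac y{s^2}\right),\qquad
h+\frac{\dot s}{2s}=\frac h2\left(1+\frac W{sE}\right)>0. \tag{3.5}
$$

For a power-law model, $V/s^2$ diverges at $s=0$ and $s=1$. Its only critical point is $s=2/(2+p)$.

For the condensate model, (2.1) and (2.2) show that $d(V/s^2)/ds=(sR-2V)/s^3$ has the sign of $K(f)-\kappa$, where

$$
K(f)\equiv\frac{\sqrt f\,(1-f)}{3(1+f)} .
$$

The function $K$ vanishes at $f=0$ and $f=1$, has a single maximum at $f=\sqrt5-2$, and satisfies $K(1/2)>1/15$. There are, therefore, two critical points, both with $x=2f/[3(1+f)]$. As $s$ runs from $0$ to $1$, the function $V/s^2$ falls from infinity to a minimum with $f>1/2$, rises to a maximum with $f<\sqrt5-2$, and then falls to $\Gamma$. The set $V/s^2\le\Gamma$ is thus a compact interval containing no critical point except the minimum.

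In both models, then, $s$ stays in a compact subinterval of $(0,1)$ and $\dot s$ stays bounded. The Friedmann equation bounds $h$ above and away from zero. The solution exists for all later times, and $r\to0$. By LaSalle's invariance principle, its limit set has $\dot s=0$ and, from (2.6), $sR=2V$. This proves convergence.

A de-Sitter point has $R=2E$ and $V=sE$. The linearization of (2.5) in $(x,E)$ is

$$
A=\begin{pmatrix}1&s/E\\ 2R_x&-4\end{pmatrix},\qquad \operatorname{tr}A=-3,\qquad \det A=-4-\frac{4sR_x}R .
$$

For the power-law and condensate models, respectively,

$$
\det A=4+\frac8p,\qquad \det A=\frac{6(f^2+4f-1)}{f(1+f)}. \tag{3.6}
$$

The point with $f<\sqrt5-2$ has $\det A<0$ and is a saddle. The attractors have $\det A>9/4$ and eigenvalues $-3/2\pm i\omega$, with $\omega^2=\det A-9/4$.

The deviation $z$ from the attractor obeys $z'=Az+O(|z|^2+a^{-3})$. Gronwall's inequality gives $z=O(a^{-3/2+\varepsilon})$ for every $\varepsilon>0$. Hence, $(e^{-AN}z)'$ is integrable and $z=O(a^{-3/2})$. Integrating once more gives

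$$
z=e^{AN}c+O(a^{-3})
$$

for a constant vector $c$. If $c\ne0$, the $E$ component of $Ae^{AN}c$ oscillates with nonzero amplitude, because the eigenvalues are not real. Equation (2.8) then gives (3.2).

Suppose that two solutions have $c=0$. Their difference $d$ obeys $d'=[A+O(a^{-3})]\,d$. The vector $e^{-AN}d$ tends to zero and satisfies a linear equation with integrable coefficients, so it vanishes identically. This completes the proof of Result 1.

Oscillations of the type (3.2) were derived for $f(R)$ gravity in linear theory by Motohashi, Starobinsky, and Yokoyama [10], and the power-law eigenvalues are known [6,7]. The additions here are the basin of attraction, the dynamical condensate, and the bound on the number of exceptions.

### C. Regular solution and adiabatic invariant

*Existence.* Take $F=0$ in (2.16) and write $\xi=\tilde\xi+\delta^2Q(1,0,0,m)/(p+1)$. Since $P_{\xi\xi}(1)=p+1$, this shift removes the leading source term. For $\widetilde H\equiv\psi^2/2+P(\tilde\xi)\le1$ and small $\delta$,

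$$
\tilde\xi'=\frac\psi\delta+O(\delta^2),\qquad
\psi'=-\frac{P_\xi(\tilde\xi)}\delta-\frac32(\nu-mP_\xi)\psi+O\big(\delta\widetilde H^{1/2}+\delta^2\big).
$$

The friction is positive, because $mP_\xi<1<\nu$. Thus, $\widetilde H'\lesssim\delta\widetilde H+\delta^2\widetilde H^{1/2}$.

A solution started with $\widetilde H=0$ therefore has $\widetilde H^{1/2}\lesssim\delta^2$ up to a fixed small value of $\delta$, uniformly in the starting time. Send the starting time to $N=-\infty$ and take a convergent subsequence. The limit is a solution with

$$
\xi_*=1+O(\delta^2),\qquad \psi_*=O(\delta^2). \tag{3.7}
$$

It is regular, and it extends to all later times by Result 1.

*Adiabatic invariant.* The next step is classical averaging [11]; see also Ref. [12] for its use in scalar-field cosmology. Details are given because a relative error bound is needed, uniformly down to zero amplitude.

For any solution of (2.16), set $X\equiv1+\xi-\xi_*$ and $Y\equiv\psi-\psi_*$. The variable $\zeta\equiv\operatorname{sgn}(X-1)\sqrt{2P(X)}$ is a smooth coordinate with $X_\zeta\equiv dX/d\zeta>0$. Write

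$$
\zeta=\varrho\sin\theta,\qquad Y=\varrho\cos\theta .
$$

Consider an interval on which $0<\varrho\le\varrho_{\max}$ and on which $\delta$ and $\mu$ are sufficiently small. The constants below may depend on $\varrho_{\max}$.

The combination $P_\xi(\xi)-P_\xi(\xi_*)-P_\xi(X)$ vanishes for $X=1$ and for $\xi_*=1$. By (3.7), it is $O(\delta^2\varrho)$. Subtracting the equations of the two solutions gives

$$
X'=\frac Y\delta,\qquad
Y'=-\frac{P_\xi(X)}\delta-\frac32\big[\nu-mP_\xi(X)\big]Y+O(\delta\varrho+|F|).
$$

In polar form,

$$
\theta'=\frac1{\delta X_\zeta}+O\Big(1+\frac{|F|}\varrho\Big),\qquad
\frac{\varrho'}\varrho=-\frac32\big[\nu-mP_\xi(X)\big]\cos^2\theta+O\Big(\delta+\frac{|F|}\varrho\Big). \tag{3.8}
$$

Let $S(\varrho)=\oint Y\,dX$ be the area enclosed by the curve $Y^2/2+P(X)=\varrho^2/2$. Then

$$
S=\varrho^2\int_0^{2\pi}X_\zeta\cos^2\theta\,d\theta,\qquad
\frac{dS}{d\varrho}=\varrho\,T,\qquad T\equiv\int_0^{2\pi}X_\zeta\,d\theta .
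$$

The potential $P$ is quadratic near $X=1$ and asymptotic to $X$ at large $X$. This gives

$$
S\sim\frac{\pi\varrho^2}{\sqrt{p+1}}\quad(\varrho\to0),\qquad
S\sim\frac23\,\varrho^3\quad(\varrho\to\infty). \tag{3.9}
$$

From (3.8), $(\ln S)'=-\tfrac32\Phi+O(\delta+|F|/\varrho)$, where

$$
\Phi\equiv\frac{\varrho^2T}{S}\,\big[\nu-mP_\xi(X)\big]\cos^2\theta .
$$

This function of $(\varrho,\theta,m)$ is smooth, also at $\varrho=0$. On a level curve, $\oint P_\xi Y\,dX=-\oint Y^2dY=0$, so that $\int_0^{2\pi}\Phi X_\zeta\,d\theta=\nu T$. Hence,

$$
\chi\equiv\int_0^\theta(\Phi-\nu)X_\zeta\,d\theta
$$

is smooth and periodic in $\theta$. Equation (3.8) gives $(\delta\,\chi)'=\Phi-\nu+O(\delta+|F|/\varrho)$.

Define $J\equiv a^{3\nu/2}S(\varrho)$. The derivative of $\ln J+\tfrac32\delta\,\chi$ is then $O(\delta+|F|/\varrho)$. For $N_1<N_2$ in the interval considered,

$$
\left|\ln\frac{J(N_2)}{J(N_1)}\right|\lesssim\delta(N_2)+\int_{N_1}^{N_2}\frac{|F|}\varrho\,dN. \tag{3.10}
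$$

*Uniqueness.* Any regular solution has $g=x+x'\to0$ and $E/r\to1$, and hence $V/r\to0$. Thus, $\mathcal M/(a+b)\to0$ for $a\to0$. Letting $a_i\to0$ in (2.12) gives

$$
\mathcal M/a^\nu\lesssim1+\delta\sqrt{\mathcal M/a^\nu}.
$$

It follows that $\mathcal M/a^\nu$ and $\varrho$ remain bounded, so that $J\to0$ for $a\to0$. If the solution differed from (3.7), $\varrho$ would never vanish, and (3.10) with $F=0$ would give $J$ a positive limit. This contradiction proves Result 2.

*The quadratic form.* For a solution $(\Delta\xi,\Delta\psi)$ of the equations linearized about the regular solution, define

$$
j(N)\equiv\frac{\pi\,a^{3\nu/2}}{\sqrt{p+1}}\left[(\Delta\psi)^2+(p+1)(\Delta\xi)^2\right].
$$

The zero-amplitude limit of (3.10) shows that $j(-\infty)$ exists and that $j(N)=j(-\infty)[1+O(\delta)]$. Hence, $j(-\infty)$ is a positive-definite quadratic form on the linearized solutions. Label these solutions by their values $(\Delta s,\Delta h)$ at scale factor $a$ and set

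$$
\Sigma_a(\Delta s,\Delta h)\equiv\frac{j(-\infty)}{2\sqrt6\,a^3}. \tag{3.11}
$$

To check the normalization, note that the flow (2.5) has divergence $-3$ in the variables $(x,h)$. It therefore preserves $a^3\,dx\,dh$. At fixed $x$, one has $\partial h/\partial\psi=hm\delta/[2(1-g)]$. For $a\to0$ on the regular solution, this gives

$$
a^3\,dx\,dh=\frac{a^{3\nu/2}}{2\sqrt6}\,[1+o(1)]\,d\xi\,d\psi .
$$

The ellipse $j(N)\le j_0$ has area $a^{-3\nu/2}j_0$ in the $(\xi,\psi)$ plane. So (3.11) is indeed the area of the level ellipse in the $(s,h)$ plane.

### D. Derivation of the memory formula

The evolution is divided into three stages. Fix a large number $L$ and define $a_1$ by $a_1^\nu=\mathcal M_i/L$. By (3.3), $a_i<a_1$ eventually, while $a_1$, $\delta(a_1)$, and $\mu(a_1)$ tend to zero.

First, consider $a_i\le a\le a_1$. As long as $\mathcal M\le2\mathcal M_i$, one has $\mathcal M\le2B(a+b)$. In the condensate model, one also has $V\le\mathcal M/(2a^4)\le\Gamma/2$. The bound (2.12) then gives

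$$
1\le\mathcal M/\mathcal M_i\le1+C/L+o(1), \tag{3.12}
$$

with $C$ independent of $L$. For $L>2C$, continuity shows that the solution exists and obeys (3.12) on the whole interval. At $a_1$, Eq. (2.17) gives $\varrho^2/2=L+O(1)$, where the error is eventually bounded independently of $L$. With (3.9),

$$
J(a_1)=\frac{4\sqrt2}3\,\mathcal M_i^{3/2}\,(1+e),\qquad
\lim_{L\to\infty}\limsup|e|=0, \tag{3.13}
$$

where the $\limsup$ is taken along the sequence.

Second, consider $a_1\le a\le a_2$, for a fixed $a_2$ that is sufficiently small given $L$. As long as $J$ remains within a factor $2$ of $J(a_1)$, the amplitude $\varrho$ is bounded and is comparable to $(\mathcal M_i/a^\nu)^{3/4}$. Using $\delta\ge\sqrt\lambda$, together with (2.17) and (3.3),

$$
\frac{|F|}\varrho\lesssim\mathcal M_i^{1/4}\left[(a/\lambda)^{3/4}+(\lambda/a)^{1/4}\right]. \tag{3.14}
$$

The first term comes from $\kappa$ and occurs only for $p=1$. Its integral over $N$ is $O(\mathcal M_i^{1/4}a_1^{-3/8})=O(\mathcal M_i^{1/10})$. The second term comes from $b-b_*$ and occurs only for $\ell>1$. Its integral is $O(\mathcal M_i^{1/4})$. Both tend to zero, so (3.10) and continuity give

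$$
\big|\ln[J(a_2)/J(a_1)]\big|\le C_L\,\delta(a_2)+o(1). \tag{3.15}
$$

Third, the deviation at $a_2$ is of order $\mathcal M_i^{3/4}$, which tends to zero. Hence, $J(a_2)=j(a_2)[1+o(1)]$ for the linearized solution with these data. On the fixed interval from $a_2$ to $a$, solutions depend smoothly on their data and on $(\kappa,b)$. The true and linearized deviations therefore differ by

$$
O\big(\mathcal M_i^{3/2}+\kappa+|b-b_*|\big)=o\big(\mathcal M_i^{3/4}\big).
$$

Now combine (3.11), (3.13), and (3.15). Take first the limit along the sequence, then $a_2\to0$, and finally $L\to\infty$. The outcome is

$$
\frac{a^3\,\Sigma_a}{\mathcal M_i^{3/2}}\to\frac{4\sqrt2}{3}\cdot\frac1{2\sqrt6}=\frac2{3\sqrt3},
$$

which proves Result 3.

### E. Scaling with the hierarchy parameter

In the present units, the parameters and boundary conditions of Ref. [1] are

$$
\kappa=\frac{3\eta^2Z}{32},\qquad b=b_*\big(1+Z^{1/4}\big)^{1/3},\qquad
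a_i=b\,Z^{1/4},\qquad b_*=\Big(\frac{\eta^2}2\Big)^{1/3}. \tag{3.16}
$$

The scalar starts at a fixed value $s_i\in[0,1)$, and the expansion rate starts at its standard value, so that $E-W=O(1)$. For $Z\to0$ at fixed $\eta$,

$$
\mathcal M_i=(1-s_i)\,a_i+O(a_i^4),\qquad \Gamma a_i^4=a_i+b .
$$

All hypotheses of Result 3 are satisfied. Let $\Omega_{M,2}=y/E$ be the dust density parameter and $1+z_i=a/a_i$ the redshift of the starting time. Equation (3.4) then gives the area of the ellipse in the $(s,\ln h)$ plane:

$$
\frac{\Sigma_a}{h_*}=\frac{2\sqrt2}3\,\sqrt{\Omega_{M,2}}\,
\left(\frac{1-s_i}{1+z_i}\right)^{3/2}[1+o(1)]. \tag{3.17}
$$

This area is of order $Z^{3/8}$. *For every $s_i$, the model universe therefore converges to the same regular solution, at a distance of exact order $Z^{3/16}$.*

By (2.8), $\Omega_M$ and the deceleration parameter converge with error $O(Z^{3/16})$, as does $\overline w_X$ wherever it is defined on the regular solution.

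The age $t_{\rm start}+\int dN/h$, with $t_{\rm start}\propto\sqrt Z$, converges with the same error bound. Indeed, $1/h\lesssim a^2$ for $b_*>0$, so the period before $a_1$ contributes $O(\mathcal M_i^{4/5})$ for either solution. Between $a_1$ and $a_2$,

$$
|h-h_*|/h\lesssim\sqrt\lambda\,\varrho+\mathcal M_i\lesssim\mathcal M_i^{3/4}a^{-9/8},
$$

and $a^{-9/8}$ is integrable against $a^2\,dN$.

The present epoch and $z_{\rm inflect}$ are defined by $\Omega_M=1/4$ and $\ddot a=0$. They inherit the error bound, provided the regular solution crosses these two levels transversally.

Three remarks may be added. First, (3.17) can be compared with the numerical results published in Ref. [1]. For the values $s_i=0.8$ and $h(t_p)=6.33\times10^{-4}$ given there (in the original units), the mean radius $[\Sigma_a/(\pi h_*)]^{1/2}$ is $3.2\times10^{-3}\,Z^{3/16}$. The table lists this radius and the shift of $s(t_p)$ relative to the $Z=10^{-16}$ entry in Table I of Ref. [1].

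| $Z$ | $10^{-1}$ | $10^{-2}$ | $10^{-4}$ | $10^{-8}$ |
|---|---|---|---|---|
| $10^3\times$ mean radius | 2.1 | 1.4 | 0.6 | 0.1 |
| $10^3\times$ shift of $s(t_p)$ | 1.6 | 1.1 | 0.3 | −0.1 |

Only the magnitudes should be compared, since the shift depends on the oscillation phase and $\eta$ differs slightly between the entries. For $Z=10^{-38}$, the leading term of the radius is about $2\times10^{-10}$. The sensitivity of $z_{\rm inflect}$ to $s_i$, found in Ref. [1] at $Z=10^{-2}$ and proposed there as a diagnostic of the initial state, thus disappears in the physical limit.

Second, a nonstandard initial expansion rate leaves a much larger trace. Take $E=k^2r$ at $a_i$, with fixed $k$ and $0<|k-1/k|<1$. Then $\mathcal M_i\simeq b\,(k-1/k)^2/2$ for small $Z$. Apply Result 3 with $b_*=0$, in the limit where both $Z$ and $b$ tend to zero. With $1+z_{\rm eq}=a/b$,

$$
\frac{\Sigma_a}{h_*}=\frac13\,\sqrt{\Omega_{M,2}}\;\frac{|k-1/k|^3}{(1+z_{\rm eq})^{3/2}}\,[1+o(1)]. \tag{3.18}
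$$

The pure-dust regular solution, which is the one approximated in Ref. [2], is then reached only to order $z_{\rm eq}^{-3/4}$, however early the evolution starts.

Third, the boundary conditions of Ref. [1] give, up to negligible terms,

$$
\frac{\mathcal L}{\Gamma}=\frac{(1-s_i)^2}{4s_i^3}+\frac{Z^{1/4}}{(1+Z^{1/4})\,s_i^2}.
$$

This is below $0.6$ for $s_i=0.8$ and $Z\le10^{-1}$, so Result 1 covers all entries of Table I of that article. For other $s_i$ and small enough $Z$, Result 3 brings the solution into the basin $\mathcal L\le\Gamma$. For $\kappa\to0$, Eq. (3.6) gives $\omega=\sqrt{39}/2$. With $\eta^2=9\times10^{-7}$, the period is about $4900$ in the time units of Ref. [1]. The four late-time values of $\overline w_X$ quoted there are too widely spaced to resolve this oscillation.

## IV. CONCLUSION

The gluon-condensate universe of Ref. [1] has a well-defined limit when the ratio of the QCD and Planck scales goes to zero. The limit is the unique solution that emerges from standard cosmology, and the leading departure from it is given by (3.17). The underlying formula (3.4) does not depend on the steepness of the potential wall. The reason is that $\mathcal M$ is almost conserved while the scalar makes large bounces, after which the adiabatic invariant $J$ carries the same information to late times.

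Two mathematical questions are left open. The $o(1)$ term in (3.4) has not been bounded numerically, so the figure quoted for $Z=10^{-38}$ is a leading asymptotic value. It has also not been proved that the regular solution differs from the one possible exception in Result 1.

The physical assumptions are those of Ref. [1]: the evolution is classical and homogeneous, and the radiation is exactly traceless. Mass thresholds in the primordial plasma would kick the scalar [5] and change $\mathcal M$, so that (3.4) would have to be applied after the last kick. The models of Refs. [3,4], whose potentials stay bounded at high curvature, are not covered by (3.4), although the identity (2.10) holds for them as well.

Finally, these results fix the predictions of the model without establishing its viability. Recent background data give $n<0.20$ at 95% confidence [7], whereas the gluon-condensate model has $n=1/2$. By (3.17) and (3.18), the freedom in the initial state considered here is asymptotically too small to remove that discrepancy.
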